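\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\OL}{{\cal O}_L}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{Proof of String Order throughout the\\
One-Dimensional Bose-Hubbard Mott Insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parity string is the standard non-local signature of a bosonic Mott insulator in one dimension. Its status as an order parameter rests on experiments, numerics and effective theories, while general arguments make it non-zero only generically. We prove that the string order of the Bose-Hubbard chain is strictly positive everywhere in the Mott phase, at every integer filling, with an explicit lower bound in terms of the charge gap. We also prove that the string covering half of a ring tends to zero in a superfluid. Both results follow from an exact representation, valid in any dimension and in a symmetric trap, in which the parity of half the system is a probability.
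\end{abstract}

\maketitle

Bosons on a lattice at integer filling turn from a superfluid (SF) into a Mott insulator (MI) as their repulsion grows \cite{Fisher,Greiner}. The insulator breaks no symmetry, and it is defined by a response property, its incompressibility. Quantum gas microscopes record the parity of the atom number on each site. This raises the question whether the insulator can be recognized from such snapshots alone.

In one dimension the accepted answer is the parity string \cite{Berg}. On a ring of $L$ sites with filling $\bar n$ it reads
\begin{equation}
\OL(d)=\Big\langle\prod_{j=1}^{d}e^{i\pi\delta n_j}\Big\rangle,\qquad \delta n_j=n_j-\bar n .
\label{eq:string}
\end{equation}
Bosonization predicts a non-zero long-distance value ${\cal O}_P^2$ in the MI and zero in the SF \cite{Berg}. Endres \emph{et al.} \cite{Endres} measured strings of up to nine sites and supported the prediction by numerical extrapolation. The closest analytical work is that of Rath \emph{et al.} \cite{Rath}. They expanded around the atomic limit, and they related the string to interface roughening after passing to a large-filling rotor model and making the Villain approximation. Parity order has since been computed for ladders and planes \cite{Boschi,Fazzini} and observed in two dimensions \cite{Wei,Hur}.

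To our knowledge, the prediction has not been proved for the Bose-Hubbard model itself. In a symmetric gapped state, string order exists for suitable operators at the ends of the string, but a prescribed string is non-zero only generically \cite{PerezGarcia,Pollmann}. A gap fixes topological indices \cite{Tasaki18,Tasaki26}, which do not bound the size of Eq.~\ref{eq:string}. Rigorous bounds on given strings are available for spin chains at or near solvable points \cite{Kennedy,Andrei} and from numerical certificates \cite{Banerjee}. The difficulty is that Eq.~\ref{eq:string} is an alternating sum, which cancels almost completely near the transition. Here we remove this cancellation exactly and prove that string order persists throughout the MI, however small its gap.

We consider the ground state $\Omega$ of
\begin{equation}
H=-J\sum_x(a_x^\dagger a_{x+1}+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1)
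\label{eq:H}
\end{equation}
with $J,U>0$, even $L\ge4$, integer $\bar n\geq1$ and $N=\bar nL$ particles. The occupations are not truncated. With $E_N$ the lowest energy of $N$ particles, the charge gap is
\begin{equation}
\Delta_c=E_{N+1}+E_{N-1}-2E_N .
\end{equation}

The two phases are defined without reference to the string. The \emph{Mott phase} is the incompressible region connected to the atomic limit. A value $J$ belongs to it if there are $\Delta>0$ and $L_0$ such that $\Delta_c\ge\Delta$ for all tunnel couplings in $[0,J]$ and all even $L\ge L_0$.

A \emph{superfluid} has a non-zero stiffness and, being one-dimensional, no true condensate \cite{Pitaevskii}. Let $G_L(d)=\av{a_0^\dagger a_d}$, and let $E_N(\phi)$ be the lowest energy with flux $\phi$ through the ring. With $\rho_L=\sup_{\phi\ne0}L[E_N(\phi)-E_N]/\phi^2$, we require
\begin{equation}
\liminf_{L\to\infty}\rho_L>0,\qquad
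\lim_{d\to\infty}\limsup_{L\to\infty}G_L(d)=0 .
\label{eq:SF}
\end{equation}
A Luttinger liquid has both properties.

We first describe the number fluctuations across a mirror plane. This part holds on any finite connected lattice made of a set $A$ and its mirror image. The two halves have the same non-negative tunnel couplings and the same trapping potential. They are joined only by bonds, also with non-negative couplings, between a site and its own image. Let $Q=N_A-N/2$ be the excess particle number in $A$.

\textbf{Theorem 1.} \emph{In the ground state, $Q$ is distributed as $\frac12(\epsilon_1+\dots+\epsilon_M)$, where the $\epsilon_i=\pm1$ are independent fair signs and $M\ge0$ is an independent random integer. Hence}
\begin{equation}
\av{e^{i\theta Q}}=\Ex\big[\cos^M(\theta/2)\big],\qquad
\av{e^{i\pi Q}}=\Prob(M=0).
\label{eq:M}
\end{equation}
\emph{For even $N$ this probability is strictly positive.}

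The theorem is an exact counterpart of the picture of particle-hole pairs cut by the end of a string \cite{Endres}. After the system is folded along the mirror plane, the particles group into random clusters that can be reflected independently. Only clusters of odd size contribute to $Q$, and $M$ is their number (see Appendix).

The same construction, applied to two uncoupled copies, compares $\Delta_c$ with the excitation gap $\Delta_n$ at fixed $N$. On every finite connected lattice,
\begin{equation}
\Delta_n\ge\Delta_c .
\label{eq:gaps}
\end{equation}
On-site repulsion thus never binds a particle and a hole below the charge gap.

These statements also apply in higher dimensions. Consider a periodic hypercubic lattice with $\Delta_c>0$, whose halves are joined by $b$ bonds. The $f$-sum rule and Eq.~\ref{eq:gaps} give $\Ex M=4\av{Q^2}\le4\bar nJb/\Delta_c$. Jensen's inequality then yields
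\begin{equation}
\av{e^{i\theta Q}}\ge[\cos(\theta/2)]^{4\bar nJb/\Delta_c},\qquad 0\le\theta<\pi .
\label{eq:perimeter}
\end{equation}
The generalized parity \cite{Fazzini} of half the system therefore decays no faster than a perimeter law.

For the ring, Theorem 1 shows that $\OL(L/2)>0$ at every finite size. Our main result decides what happens as $L\to\infty$.

\textbf{Theorem 2.} \emph{(a) Let $J$ lie in the Mott phase, and set $r=\lceil200\,\bar nJ/\Delta\rceil$ and $m=4\bar nr$. For all even $L\ge L_0$ with $L>4r$,}
\begin{equation}
\OL(L/2)\ge\frac15\left[\frac{\min(J,U/2)}{20\,(J+U)\,m^3}\right]^{4m}.
\label{eq:main}
\end{equation}
\emph{Moreover, with $C$ depending only on $J,U,\bar n,\Delta$,}
\begin{equation}
|\OL(d)-\OL(L/2)|\le C\,d^{-2/5},\qquad 1\le d\le L/2 .
\label{eq:length}
\end{equation}
\emph{(b) In a superfluid, $\OL(L/2)\to0$ as $L\to\infty$.}

The right-hand side of Eq.~\ref{eq:main} does not depend on $L$. By Eq.~\ref{eq:length}, the limit ${\cal O}_P^2$ of long strings exists in every infinite-volume limit of these Mott states and obeys the same bound. It has no accidental zero anywhere in the MI. For comparison, the elementary estimate $(-1)^Q\ge1-2Q^2$ gives $\OL(L/2)\ge1-4\bar nJ/\Delta$, which is empty once $\Delta\le4\bar nJ$.

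The idea behind part (a) is the following. In a basis of mirror-even and mirror-odd modes, both $\Omega$ and $e^{i\pi Q}\Omega$ have non-negative amplitudes, so their overlap contains no cancellations. The gap confines the effect of the string to about $r$ sites around each end. A short evolution in imaginary time reproduces any such local change at a cost independent of $L$. For part (b), a non-zero parity forces the two halves to be exactly balanced with finite probability. This keeps the number fluctuations of long intervals from growing, which is incompatible with a stiffness.

We have shown that the parity string separates the two phases of the microscopic model at zero temperature. The theorem takes the phases as defined above. It does not locate the transition, found numerically at $J/U\approx0.3$ for $\bar n=1$ \cite{Kuehner}, nor does it prove that Eq.~\ref{eq:SF} holds beyond that point. Part (b) concerns the half-ring string only. The bound in Eq.~\ref{eq:main} behaves as $\exp[-{\rm const}\,(J/\Delta)\ln(J/\Delta)]$ for small gaps. This is far below the expected power of $\Delta$, so the Kosterlitz-Thouless scaling fitted in Ref.~\cite{Endres} remains unproved. Natural next steps are a power-law bound and an extension of Eq.~\ref{eq:perimeter} to a perimeter law at $\theta=\pi$.

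\section*{Appendix}

\subsection{Folding and pair expansion}

Here we prove Theorem 1. Doubling and folding are classical routes to correlation inequalities \cite{Ginibre,MMS}. The expansion below adapts to soft-core bosons the valence-bond and loop methods for antiferromagnets \cite{Liang,AN}. Related loops describe the doubled classical XY model \cite{EL}.

The normalized ground state $\Omega$ is unique and has positive amplitudes in the occupation basis, by the Perron-Frobenius theorem. For $x\in A$, let $a_x$ and $b_x$ be the modes at $x$ and at its image, and let $K_x\ge0$ be the tunnel coupling between them. In first quantization, particle $i$ has a position $x_i\in A$ and a \emph{side}, $a$ or $b$. Introduce the unnormalized side states
\begin{equation}
\ket u=\ket a+\ket b,\qquad \ket p=\ket{ab}+\ket{ba}.
\end{equation}
On bosonic wave functions,
\begin{align}
H={}&\sum_i\Big[H^{(1)}_i+K_{x_i}\big(1-\ket u\bra u_i\big)\Big]\nonumber\\
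&+U\sum_{i<j}\delta_{x_ix_j}\big(1-\tfrac12\ket p\bra p_{ij}\big),
\label{eq:fold}
\end{align}
where $H^{(1)}$ contains the tunneling and the potential within $A$. To see the last term, note that two bosons at the same position have a symmetric side state. On such states $1-\frac12\ket p\bra p$ projects onto equal sides.

A \emph{diagram} $\ket\alpha$ is a product state with definite positions, in which some disjoint pairs of particles are in $\ket p$ and all other particles are in $\ket u$. The contraction rules are
\begin{gather}
\av{u|u}=\av{p|p}=\av{p|uu}=2,\qquad
\bra u_i\ket p_{ij}=\ket u_j,\nonumber\\
\bra p_{ij}\ket u_i\ket p_{jk}=\ket u_k,\qquad
\bra p_{ij}\ket p_{ik}\ket p_{jl}=\ket p_{kl}.
\end{gather}
For a large constant $c$, the operator $c-H$ of Eq.~\ref{eq:fold} therefore maps each diagram to a non-negative combination of diagrams.

Start from the diagram with all particles unpaired at one position. It is bosonic and has positive overlap with $\Omega$. Applying $(c-H)^k$ and normalizing gives $\Omega$ as $k\to\infty$. A finitely generated cone is closed, so
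\begin{equation}
\Omega=\sum_\alpha w_\alpha\ket\alpha,\qquad w_\alpha\ge0 .
\label{eq:cone}
\end{equation}

Two diagrams overlap only if their positions agree. Superposing their pairings then divides the particles into \emph{clusters}. These are closed loops of even size and open paths, including single particles. An assignment of sides contributes $1$ to $\av{\beta|\alpha}$ if the sides alternate along every cluster, and $0$ otherwise. Each cluster has two alternating assignments.

A snapshot of $\Omega$ can thus be sampled in two steps. Draw $(\alpha,\beta)$ with probability $w_\alpha w_\beta\av{\beta|\alpha}$, and then choose one of the two assignments of each cluster independently and uniformly. An even cluster contributes $0$ to $Q$, and an odd one contributes $\pm\frac12$. This proves Eq.~\ref{eq:M}. Strict positivity is shown in the next section.

The expansion also holds for $\Omega\otimes\Omega$, where $a$ and $b$ now label two uncoupled copies of any connected lattice. Take $K_x=0$ and start from $(a_x^\dagger b_x^\dagger)^N\ket0$, which is a positive sum of fully paired diagrams. The iteration keeps $N$ particles in each copy and creates no unpaired particles. All clusters are then loops.

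\subsection{Even and odd modes}

Define
\begin{equation}
e_x^\dagger=\frac{a_x^\dagger+b_x^\dagger}{\sqrt2},\qquad
o_x^\dagger=\frac{i(a_x^\dagger-b_x^\dagger)}{\sqrt2}.
\end{equation}
We call $e,o$ \emph{colors}, and their occupation basis the color basis. The factor $i$ plays the role of the sign change used for spin-1 bosons in Ref.~\cite{Katsura}. The exchange $a\leftrightarrow b$ acts as $(-1)^{N_o}$, where $N_o$ counts the $o$ particles.

We have $\ket u=\sqrt2\ket e$ and $\ket p=\ket{ee}+\ket{oo}$. The operator $e^{i\pi Q}$ multiplies $\ket a$ by $i$ and $\ket b$ by $-i$. It sends $\ket e$ to $\ket o$ and leaves $\ket p$ fixed. Equation~\ref{eq:cone} now gives
\begin{equation}
\Omega\ge0,\qquad e^{i\pi Q}\Omega\ge0
\label{eq:pos}
\end{equation}
entrywise in the color basis. Likewise $\Omega\otimes\Omega\ge0$.

In this basis the coupling $-K_x(e_x^\dagger e_x-o_x^\dagger o_x)$ is diagonal. With $\nu_x=e_x^\dagger e_x+o_x^\dagger o_x$, the interaction at $x$ is
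\begin{equation}
\frac U2\nu_x(\nu_x-1)-\frac U4(e_x^{\dagger2}+o_x^{\dagger2})(e_x^2+o_x^2).
\end{equation}
All off-diagonal elements of $-H$ are therefore non-negative. They describe two kinds of moves. One is tunneling at fixed color, with amplitude at least the tunnel coupling. The other is an on-site conversion $ee\leftrightarrow oo$, with amplitude at least $U/2$.

\textbf{Lemma.} \emph{On a connected set, color configurations with the same particle number and the same parity of $N_o$ are linked by moves. On a chain of $r$ sites with at most $m$ particles, $2r+m$ moves suffice if the configurations also agree in every $\nu_x$.}

\emph{Proof.} By tunneling we may assume that the $\nu_x$ agree. Label the particles so that each has the same position in both configurations. Choose one as a courier and move it along a closed tour through all sites. Whenever it meets another particle of the wrong color, reverse both colors. If the two colors are equal, this is one conversion. If they differ, the occupations do not change and no move is needed. After the tour all other particles are correct, and the parity of $N_o$ forces the courier to be correct too. On a chain the tour has at most $2r$ steps, and there are at most $m$ conversions. \hfill$\square$

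By the lemma and the Perron-Frobenius theorem, $\Omega$ is strictly positive on all configurations with even $N_o$. For even $N$, the vector $e^{i\pi Q}\Omega$ lies in the same sector, because each diagram has an even number of unpaired particles. Equation~\ref{eq:pos} then gives $\av{e^{i\pi Q}}>0$. This completes the proof of Theorem 1.

\subsection{Gaps and two-site correlations}

To prove Eq.~\ref{eq:gaps}, take two uncoupled copies with $2N$ particles in total. By the lemma, the lowest state $\Xi$ with odd $N_o$ is strictly positive in that sector. The vector
\begin{equation}
(e_x^\dagger o_x+o_x^\dagger e_x)\,\Omega\otimes\Omega
=i(a_x^\dagger b_x-b_x^\dagger a_x)\,\Omega\otimes\Omega
\end{equation}
is non-zero and non-negative, and it has odd $N_o$. It thus overlaps with $\Xi$. Its copies contain $N\pm1$ and $N\mp1$ particles, so the energy of $\Xi$ is at least $E_{N+1}+E_{N-1}$. If $\Omega_1$ is a first excited state of $N$ particles, then $\Omega\otimes\Omega_1-\Omega_1\otimes\Omega$ also has odd $N_o$. Hence $2E_N+\Delta_n\ge E_{N+1}+E_{N-1}$, as claimed.

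From now on the lattice is the ring, with $\ell=L/2$ and $E=E_N$. It is folded by $x\mapsto1-x$, so that $A=\{1,\dots,\ell\}$ and $K_1=K_\ell=J$. Equation~\ref{eq:pos} gives
\begin{equation}
G_L(d-1)-G_L(d)=\av{o_1^\dagger o_d}\ge0,\qquad1\le d\le\ell .
\label{eq:mono}
\end{equation}

Next, let $f_1,f_2$ be functions of the occupations in sets $X,Y$ at distance $d\ge1$, with $|f_i|\le1$. We claim that
\begin{equation}
|\av{f_1f_2}-\av{f_1}\av{f_2}|\le4|X||Y|\,G_L(d)^2 .
\label{eq:cov}
\end{equation}
In the loop expansion of two copies of the ring, twice the covariance is the mean of $[f_1(a)-f_1(b)][f_2(a)-f_2(b)]$. If no loop meets both $X$ and $Y$, reversing the sides on all loops that meet $X$ changes the sign of this product. The covariance is thus bounded by twice the probability that some loop meets both sets.

In the color basis, the loops are colored uniformly and independently. Put $Z_x=e_x^\dagger e_x-o_x^\dagger o_x=a_x^\dagger b_x+b_x^\dagger a_x$. The mean number of pairs of particles at $x$ and $y\neq x$ that share a loop is then $\av{Z_xZ_y}=2G_L(x-y)^2$. Summing over $X\times Y$ and using Eq.~\ref{eq:mono} proves Eq.~\ref{eq:cov}.

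Finally, a charge gap makes $G_L$ decay. Let $\tilde a=L^{-1/2}\sum_xa_x$ and $\tilde n=\av{\tilde a^\dagger\tilde a}=\sum_xG_L(x)$. Then
\begin{align}
2U\bar n-2J&=\av{[\tilde a,[H,\tilde a^\dagger]]}\nonumber\\
&=\av{\tilde a(H-E)\tilde a^\dagger}+\av{\tilde a^\dagger(H-E)\tilde a}\nonumber\\
&\ge\Delta_c\,\tilde n+E_{N+1}-E_N .
\end{align}
An added particle has kinetic energy at least $-2J$ and non-negative interaction energy, so $E_{N+1}-E_N\ge-2J$. In the Mott phase this gives $\tilde n\le2U\bar n/\Delta$. With Eq.~\ref{eq:mono},
\begin{equation}
G_L(d)\le\frac{U\bar n}{\Delta\,d},\qquad1\le d\le\ell .
\label{eq:Gdecay}
\end{equation}

\subsection{Reduction of the string to its ends}

Define the periodic \emph{heights} $h_x=\sum_{j=1}^x\delta n_j$, their spatial mean $\bar h$, and $\eta_x=h_x-\bar h$. Let $n^x$ be the configuration $n$ with one particle moved from $x$ to $x+1$. Up to a common shift of all heights, this move lowers $h_x$ by one and leaves the others fixed. Put
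\begin{equation}
T_x(n)=J\sqrt{n_x(n_{x+1}+1)}\;\Omega(n)\Omega(n^x),
\end{equation}
so that $\sum_nT_x(n)=JG_L(1)\le J\bar n$. Let $H_\phi$ be the Hamiltonian with a phase $\phi/L$ on each bond. For any function $f(n)$, the eigenvalue equation for $\Omega$ gives
\begin{equation}
\av{f^*(H_\phi-E)f}=\sum_{x,n}T_x(n)\big|e^{i\phi/L}f(n^x)-f(n)\big|^2 .
\label{eq:form}
\end{equation}

Assume now the hypotheses of Theorem 2(a), and write $\lambda=\bar nJ/\Delta$. Equations~\ref{eq:gaps} and \ref{eq:form} at $\phi=0$ bound the variance of any $f$. Since $\av{h_x}=0$, we obtain for real weights $\gamma_x$ with $\sum_x\gamma_x=0$
\begin{equation}
\Big\langle\Big(\sum_x\gamma_xh_x\Big)^2\Big\rangle\le\lambda\sum_x\gamma_x^2 .
\label{eq:var}
\end{equation}

The next step is the twist argument of Refs.~\cite{LSM,NT,Tasaki18}. For $z=\av{e^{2\pi i\bar h}}$, the variance bound reads $1-|z|^2\le4\pi^2\lambda/L$. This is less than one because $L>4r\ge800\lambda$. Reflection reverses $\bar h$, so $z$ is real. As the tunnel coupling runs from $0$ to $J$, the ground state stays unique. Thus $z$ varies continuously from $1$ and never vanishes. It follows that $z>0$ and
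\begin{equation}
\av{\sin^2\pi\eta_x}=\frac{1-z}2\le\frac{2\pi^2\lambda}L .
\label{eq:sin}
\end{equation}
This is the only use of the connection to the atomic limit. It excludes a Haldane insulator.

As in Refs.~\cite{BN,Tasaki26}, we replace $\eta_x$ by a smeared local charge. For an integer $1\le s\le L/4$, let
\begin{equation}
y_x=h_x-\frac1{2s+1}\sum_{|j-x|\le s}h_j,\qquad c_x=\cos\pi y_x .
\end{equation}
These depend only on the $2s$ sites $x-s+1,\dots,x+s$. Equation~\ref{eq:var} gives $\av{(\eta_x-y_x)^2}\le\lambda/(2s)$. Together with Eq.~\ref{eq:sin}, this implies $\av{|e^{\pm i\pi\eta_x}-c_x|^2}\le\pi^2\lambda/s$. The string operator is $e^{i\pi h_d}=e^{i\pi\eta_d}e^{-i\pi\eta_0}$. All factors are diagonal and bounded by one, so
\begin{equation}
\|(e^{i\pi h_d}-c_0c_d)\Omega\|\le2\pi\sqrt{\lambda/s}.
\label{eq:ends}
\end{equation}

For $4s\le d\le\ell$, the supports of $c_0$ and $c_d$ are at least $d/2$ apart. Equations~\ref{eq:cov}, \ref{eq:Gdecay} and \ref{eq:ends} yield
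\begin{equation}
|\OL(d)-\av{c_0}^2|\le2\pi\sqrt{\frac\lambda s}+64\Big(\frac{sU\bar n}{\Delta d}\Big)^2 .
\end{equation}
For $d\ge6$, apply this to the lengths $d$ and $\ell$ with the same $s=\lfloor d^{4/5}/4\rfloor$. This proves Eq.~\ref{eq:length}, with smaller $d$ absorbed into $C$.

\subsection{Lower bound in the Mott phase}

We prove Eq.~\ref{eq:main}. Take $s=r$ and note that $Q=h_\ell$. In the folded ring, $c_0$ and $c_\ell$ act on the blocks $B_1=\{1,\dots,r\}$ and $B_2=\{\ell-r+1,\dots,\ell\}$. Split
\begin{equation}
H=H_1+H_2+H_3-V .
\end{equation}
Here $H_1$, $H_2$ and $H_3$ act on $B_1$, $B_2$ and the remaining sites, and $-V$ is the tunneling on the four bonds of the ring that join these regions. The elements of $V$ are non-negative in both the site and the color basis.

Let $\Pi$ project onto states with at most $m$ particles in each of $B_1$ and $B_2$. Set
\begin{equation}
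\Gamma=(J+U)m^2,\quad t=\frac1{10\Gamma},\quad \Phi=\Pi\,e^{-t(H_3-E)}\Omega .
\end{equation}
On the range of $\Pi$ we have $\|H_1\|+\|H_2\|\le4Jm+Um^2\le\Gamma$, since $m\ge4$. We show that $c_0c_\ell\Phi$ is close to $e^{i\pi Q}\Omega$ in norm, and that it is bounded entrywise by a multiple of $\Omega$.

\emph{Norm estimate.} The square of $a_x^\dagger a_{x+1}+{\rm h.c.}$ is bounded by $(n_x+n_{x+1})^2$. Equation~\ref{eq:var} therefore gives
\begin{equation}
\|V\Omega\|\le4J(2\bar n+\sqrt{2\lambda})\le4Jm\le\Gamma .
\end{equation}
The operator $H+V$ has a non-negative ground state in the site basis. Using it as a trial state for $H$ shows that $H+V\ge E$. Hence $\Psi=e^{-t(H+V-E)}\Omega$ obeys $\|\Psi\|\le1$ and $\|\Psi-\Omega\|\le t\|V\Omega\|\le1/10$.

Since $\Phi=e^{t(H_1+H_2)}\Pi\Psi$, we also have $\|\Phi-\Pi\Psi\|\le e^{1/10}-1$. The particle number in each block has mean $m/2$ and, by Eq.~\ref{eq:var}, variance at most $2\lambda$. Chebyshev's inequality gives $\|(1-\Pi)\Omega\|^2\le16\lambda/m^2\le\lambda/r$. Adding these errors to Eq.~\ref{eq:ends}, with $\lambda/r\le1/200$, we find
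\begin{equation}
\|c_0c_\ell\Phi-e^{i\pi Q}\Omega\|\le0.21+\frac{2\pi+1}{\sqrt{200}}<\frac34 .
\label{eq:norm}
\end{equation}

\emph{Entrywise estimate.} We now work in the color basis. The variable
\begin{equation}
y_0=-\sum_{x=1}^r\frac{r+1-x}{2r+1}\,(a_x^\dagger a_x-b_x^\dagger b_x)
\end{equation}
is odd under $a\leftrightarrow b$ on $B_1$, so $c_0$ is even. Thus $c_0$ conserves every $\nu_x$ and the parity of $N_o$ in $B_1$. Its matrix elements have modulus at most one.

On the range of $\Pi$, the lemma links any two configurations coupled by $c_0$ through $k\le2r+m\le2m$ moves within $B_1$. Each move has amplitude at least $g=\min(J,U/2)$. The matrix $\Gamma-H_1$ is entrywise non-negative there. Keeping one term of the series for $e^{t(\Gamma-H_1)}$ shows that the corresponding element of $e^{-tH_1}$ is at least
\begin{equation}
e^{-t\Gamma}\frac{(tg)^k}{k!}\ge\kappa\equiv e^{-1/10}\Big(\frac{tg}{2m}\Big)^{2m}.
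\end{equation}
The same holds for $c_\ell$ and $H_2$.

All terms in the Dyson expansion of $e^{-tH}$ in powers of $V$ are entrywise non-negative, and so are $\Omega$ and $e^{-tH_3}\Omega$. Keeping only the zeroth order gives
\begin{equation}
\Omega=e^{-t(H-E)}\Omega\ge e^{-tH_1}e^{-tH_2}\Phi\ge\kappa^2\,|c_0c_\ell\Phi| ,
\end{equation}
where the modulus is taken entrywise. We take the scalar product with $e^{i\pi Q}\Omega$, which is non-negative by Eq.~\ref{eq:pos}. With Eq.~\ref{eq:norm},
\begin{equation}
\OL(\ell)\ge\kappa^2\,\big|\av{e^{i\pi Q}\Omega\,|\,c_0c_\ell\Phi}\big|\ge\frac{\kappa^2}4 .
\end{equation}
Since $e^{-1/5}/4>1/5$, this proves Eq.~\ref{eq:main}.

\subsection{Absence of string order in the superfluid}

Assume the second condition in Eq.~\ref{eq:SF}, and suppose that $\OL(\ell)\ge c>0$ along a sequence of sizes. We show that $\rho_L\to0$ along a subsequence. Since $\OL(\ell)\ge0$ always, this proves Theorem 2(b).

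\emph{Two antipodal regions.} Comparison with the uniform Fock state gives $\av{n_x^2}\le\bar n^2+4J\bar n/U$. Put $n'_x=n_{x+\ell}$ and $D_x=h_{x+\ell}-h_x$, with $D_x$ regarded as a point of the compact space $\mathbb Z\cup\{\infty\}$. Along a subsequence, the local distributions of $(n_x,n'_x,D_x)$ converge to those of a stationary process on $\mathbb Z$. In this process $\delta n_x$ has mean zero and
\begin{equation}
D_x=D_{x-1}+n'_x-n_x ,
\label{eq:D}
\end{equation}
with the convention $\infty+k=\infty$. Theorem 1 gives $\Prob(Q=0)\ge\Prob(M=0)\ge c$. Hence $\Prob(D_0=0)\ge c$ in the limit.

By Eqs.~\ref{eq:mono} and \ref{eq:cov} and the assumed decay of $G_L$, the limiting sequences $n$ and $n'$ are independent copies of a mixing process. Their joint law is therefore ergodic. Condition on the shift-invariant event $D_0\ne\infty$. The conditional law of $(n,n')$ is stationary and absolutely continuous with respect to the ergodic one, so the two coincide. Under this conditioning, $h'_x-h_x=D_x-D_0$, where $h'$ is the height function of $n'$. The family $(h'_x-h_x)_{x\ge1}$ is thus tight, that is, bounded in probability uniformly in $x$.

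\emph{A flat interface.} Let $\mu_x$ be a median of $h_x$. Independence gives $\Prob(|h_x-\mu_x|>K)\le2\,\Prob(|h_x-h'_x|>K)$, so $h_x-\mu_x$ is tight. The increments are stationary, and so $\mu_{x+y}-\mu_x-\mu_y$ is bounded. This implies $\mu_x=vx+O(1)$ for some $v$. The ergodic theorem forces $v=0$, and hence $h_x$ itself is tight.

We use the following theorem \cite{Schmidt}, see also Ref.~\cite{AGL}. If the partial sums $h_x$ of a stationary ergodic real sequence are tight, then $h_x=\xi_x-\xi_0$, where $\xi_x$ is a fixed measurable function of the sequence shifted by $x$. Here $\xi_x$ modulo one is shift invariant and hence constant. We may therefore take $\xi_x$ to be integer.

Choose $k$ with $q=\Prob(\xi_0=k)>0$, and let $q_0=\Prob(\xi_0<k)$. Sort the heights in a window of $R$ consecutive bonds in increasing order. Let $I$ be the set of ranks between $(q_0+q/3)R$ and $(q_0+2q/3)R$. Call the window \emph{regular} if the sorted heights agree at all ranks in $I$ and at the two adjacent ranks. This event depends only on the occupations inside the window. Let $\varepsilon_{L,R}$ be the probability that it fails on the ring. The ergodic theorem for $\xi$ gives, along our subsequence,
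\begin{equation}
\lim_{R\to\infty}\lim_{L\to\infty}\varepsilon_{L,R}=0 .
\label{eq:eps}
\end{equation}

\emph{A trial state.} We bound the stiffness by a variational choice of phase, following Leggett \cite{Leggett}. For each of the $L$ windows, let $F_y$ be the mean of the heights with ranks in $I$, and put $F=L^{-1}\sum_yF_y$. The difference $\bar h-F$ is unchanged by a common shift of the heights.

Lowering $h_x$ by one changes exactly one entry in the sorted list of a window containing $x$, namely the first in a run of equal values. So $F_y$ does not change if the window is regular, and it changes by at most $1/|I|$ otherwise. Only $R$ windows contain $x$. By the Cauchy-Schwarz inequality, the change of $F$ obeys
\begin{equation}
(\delta_xF)^2\le\frac R{L^2|I|^2}\sum_{y\ni x}\chi_y(n),
\end{equation}
where $\chi_y$ indicates that window $y$ is not regular. A second use of that inequality gives
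\begin{equation}
\sum_nT_x(n)\chi_y(n)\le J\sqrt{\av{(n_x+1)n_{x+1}}\,\varepsilon_{L,R}} .
\end{equation}
The right-hand side is at most $C'\sqrt{\varepsilon_{L,R}}$, with $C'$ independent of $L$ and $R$.

Insert $f=e^{i\phi(\bar h-F)}$ into Eq.~\ref{eq:form}. The trial state $f\Omega$ is normalized, and each modulus in the sum equals $|e^{-i\phi\,\delta_xF}-1|$. For every $\phi\ne0$ we obtain
\begin{equation}
\frac{L[E_N(\phi)-E_N]}{\phi^2}\le C'\,\frac{R^2}{|I|^2}\sqrt{\varepsilon_{L,R}} .
\end{equation}
Let $L\to\infty$ and then $R\to\infty$. Since $R/|I|\to3/q$, Eq.~\ref{eq:eps} shows that $\rho_L\to0$ along the subsequence. This contradicts the first condition in Eq.~\ref{eq:SF} and completes the proof of Theorem 2.

\end{document}
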